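\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Linear Bound\\ for the Affine Banach--Mazur Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_n$ denote the largest affine Banach--Mazur distance between two convex
bodies in $\R^n$. Song and Zhang~\cite{sz26} recently proved that $D_n\le9.6n$,
which is optimal apart from the constant. Their proof relies on a computer
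verification of more than $10^5$ cases. We give a short proof of the same
inequality, with the same constant and for every $n\ge2$, that can be checked by
hand. The computation is replaced by one $2\times2$ determinant and a sum of
three containments.
\end{abstract}

\section{Introduction}

Let $K,L\subset\R^n$ be convex bodies, where $n\ge2$. Their affine Banach--Mazur
distance $\dBM(K,L)$ measures how tightly an affine image of $L$ can be placed
between two positively homothetic affine images of $K$. It is the infimum of the
numbers $\lambda\ge1$ such that
\[
    K'\subseteq L'\subseteq\lambda K'
\]
for some invertible affine images $K'$ of $K$ and $L'$ of $L$. We study the growth
of the diameter
\[
    D_n:=\sup_{K,L}\dBM(K,L).
\]

John's theorem~\cite{joh48} of 1948 gives $D_n\le n^2$ by comparing both bodies
with a ball. The distance from the ball to a simplex equals $n$
(Leichtweiss~\cite{lei59}), so $D_n\ge n$. The gap was narrowed in 1998, first by
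Litvak and Tomczak-Jaegermann (see~\cite{blps99}) and then by
Rudelson~\cite{rud00}, who reached the exponent $4/3$. Bizeul and
Klartag~\cite{bk25} obtained the exponent $1$ up to a power of $\log n$ in 2025,
and Bizeul~\cite{biz26} reduced the loss to a single logarithm in 2026. Finally,
Song and Zhang~\cite{sz26} proved $D_n\le9.6n$. Table~\ref{tab:history} lists these
bounds, and the survey~\cite{ls26} gives further background.

The proof in~\cite{sz26} maximizes an objective built from a piecewise linear
function with $48$ tabulated knots. It leads to a system of inequalities in four
variables, which is settled by an exact computation on $123612$ intervals spread
over $1507$ parameter bands.

\subsection{Our results}

We prove the theorem of Song and Zhang without this machinery.

\begin{theorem}[Main result, informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
The inequality $D_n\le9.6n$ holds in every dimension $n\ge2$.
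\end{theorem}

The framework of our proof is due to~\cite{sz26}. One pairs an affine map with an
affine function $\varphi$ that bounds its dilation, and maximizes the absolute
determinant divided by a power of $\int_Ke^\varphi$. One then tests the maximizer
against perturbations large enough to reverse the sign of the determinant. Our
Lemmas~\ref{lem:moment} and~\ref{lem:maximizer} are versions of their Lemmas~3.11
and~3.7, and we prove both in full.

The new step is Lemma~\ref{lem:exchange}. Song and Zhang combine one perturbation
with a move of the origin inside $L$, and this move is the source of their case
analysis. We keep the origin fixed and perturb twice. The determinant then
contains the term
\[
    (b_0^\top q)(b^\top p),
\]
where $p,q\in L$ and $b_0,b$ are support directions of $K$. If $L$ sticks far out
of $K$ at one point $q$, in the direction $b_0$, then the first factor is large,
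and this improves the bound on the second factor for every $p$ and $b$. Apart from
elementary convexity and linear algebra, the only tool we use is Pr\'ekopa's
inequality.

\begin{table}[!ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Year & Author & Reference & Bound on $D_n$\\
\hline
1948 & John & \cite{joh48} & $\le n^2$\\
1959 & Leichtweiss & \cite{lei59} & $\ge n$\\
1998 & Litvak and Tomczak-Jaegermann & see~\cite{blps99} & $O(n^{3/2}\sqrt{\log n})$\\
1998 & Rudelson & \cite{rud00} & $O(n^{4/3}\log^9n)$\\
2025 & Bizeul and Klartag & \cite{bk25} & $n\,(\log n)^{O(1)}$\\
2026 & Bizeul & \cite{biz26} & $O(n\log n)$\\
2026 & Song and Zhang & \cite{sz26} & $\le9.6n$, computer-assisted\\
2026 & This paper & Theorem~\ref{thm:informal} & $\le9.6n$, by hand\\
\hline
\end{tabular}
\caption{Estimates for the diameter, in chronological order.}
\label{tab:history}
\end{table}

\section{Preliminaries}

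Convex bodies are compact and convex, and have interior points. For an affine map
$F:\R^n\to\R^n$, we write $\det F$ for the determinant of its linear part. We use
Sylvester's identity $\det(I_n-UV^\top)=\det(I_k-V^\top U)$ for
$U,V\in\R^{n\times k}$, with $k=1$ and $k=2$.

The following standard properties allow us to add containments and to test them
one direction at a time.

\begin{fact}[Dilates and polars]\label{fac:polar}
Let $B$ be a convex body with $0\in\operatorname{int}B$. Then $sB+tB=(s+t)B$ for
$s,t\ge0$, and $sB\subseteq tB$ for $0\le s\le t$. The polar
$B^\circ:=\{b:b^\top x\le1\text{ for all }x\in B\}$ is compact and contains $0$.
For $t>0$, a point $y$ lies in $tB$ if and only if $b^\top y\le t$ for all
$b\in B^\circ$.
\end{fact}

A translation of the outer body does not affect the distance.

\begin{fact}[Translates]\label{fac:translate}
If $K',L'$ are invertible affine images of $K,L$ and
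$K'\subseteq L'\subseteq\lambda K'+w$ with $\lambda>1$, then
$\dBM(K,L)\le\lambda$.
\end{fact}
\begin{proof}
The vector $z:=w/(\lambda-1)$ satisfies $K'+z\subseteq L'+z\subseteq\lambda(K'+z)$.
\end{proof}

Next we introduce the integral in our objective. Its logarithm is the function
behind the entropic barrier of Bubeck and Eldan~\cite{be14}.

\begin{definition}[Exponential weights]\label{def:weights}
Fix a convex body $K$. For an affine function $\varphi:\R^n\to\R$, set
\[
    Z(\varphi):=\int_Ke^{\varphi(x)}\,\d x .
\]
Let $\nu_\varphi$ be the probability measure on $K$ with density
$e^\varphi/Z(\varphi)$, and let $c(\varphi)$ be its barycenter.
\end{definition}

A nonconstant affine function that is nonnegative on $K$ has positive mean under
$\nu_\varphi$. Hence $c(\varphi)\in\operatorname{int}K$. The density of
$\nu_\varphi$ is log-concave, so the next result applies to it.

\begin{lemma}[Pr\'ekopa's inequality~\cite{pre73}]\label{lem:prekopa}
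Let $\nu$ be a probability measure on $\R^n$ with a log-concave density. For
nonempty compact convex sets $U,V$ and $0<\theta<1$,
\[
    \nu((1-\theta)U+\theta V)\ge\nu(U)^{1-\theta}\nu(V)^\theta .
\]
\end{lemma}

We deduce a bound on the growth of $Z$. It is a form of the classical comparison
between log-concave tails and the exponential distribution~\cite{bmp63}.

\begin{lemma}[Growth of the integral]\label{lem:moment}
Let $\varphi$ and $T$ be affine functions with $T\ge0$ on $K$ and
$T(c(\varphi))=1$. Then $Z(\varphi+sT)\le Z(\varphi)/(1-s)$ for $0<s<1$.
\end{lemma}
\begin{proof}
Take expectations with respect to $\nu_\varphi$. Set $U_t:=\{x\in K:T(x)\ge t\}$
and $S(t):=\nu_\varphi(U_t)$, so that $\int_0^\infty S(t)\,\d t=\E[T]=1$. For
$u,v>0$ we claim that
\[
    S(u+v)\le S(u)S(v).
\]
We may assume $U_{u+v}\ne\varnothing$. Since
$\frac v{u+v}K+\frac u{u+v}U_{u+v}\subseteq U_u$, Lemma~\ref{lem:prekopa} gives
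$S(u)\ge S(u+v)^{u/(u+v)}$. Multiplying by the same inequality with $u$ and $v$
interchanged proves the claim.

The integral $Q:=\int_0^\infty e^{st}S(t)\,\d t$ is finite because $T$ is bounded
on $K$. We have
\[
    Q\ge\int_0^\infty\!\!\int_0^\infty e^{su}S(u+v)\,\d v\,\d u
     =\int_0^\infty\frac{e^{st}-1}{s}\,S(t)\,\d t=\frac{Q-1}{s},
\]
where the first step follows from the claim and $\int_0^\infty S=1$, the second
from the substitution $t=u+v$, and the third from $\int_0^\infty S=1$ again. Thus
$Q\le1/(1-s)$, and $Z(\varphi+sT)/Z(\varphi)=\E[e^{sT}]=1+sQ\le1/(1-s)$.
\end{proof}

\section{The linear bound}

This section is devoted to the following statement.

\begin{theorem}[Main result, formal version of Theorem~\ref{thm:informal}]
\label{thm:main}
Any two convex bodies $K,L\subset\R^n$ satisfy $\dBM(K,L)\le\frac{48}{5}n$.
\end{theorem}

Throughout the section $K$ and $L$ are fixed, and $L$ is translated so that
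$0\in\operatorname{int}L$.

\subsection{An extremal pair}

We send $K$ into a dilate of $L$, allowing the dilation factor to depend affinely
on the point.

\begin{definition}[Admissible pairs and the objective]\label{def:pair}
A pair $(F,\varphi)$ of affine maps $F:\R^n\to\R^n$ and $\varphi:\R^n\to\R$ is
\emph{admissible} if
\[
    \varphi(x)\ge0\quad\text{and}\quad F(x)\in\varphi(x)L
    \qquad\text{for all }x\in K.
\]
For such a pair, set $H:=\max_K\varphi$ and
$\Phi(F,\varphi):=|\det F|/Z(\varphi)^{2/3}$.
\end{definition}

Every admissible pair satisfies $F(K)\subseteq HL$. At a maximizer of $\Phi$, the
factor $H$ is at most linear in $n$.

\begin{lemma}[The maximizer]\label{lem:maximizer}
The objective $\Phi$ attains a positive maximum over the admissible pairs. Every
maximizer has $H\le5n/2$.
\end{lemma}
\begin{proof}
Let $(F,\varphi)$ be admissible, and choose $x_*\in K$ with $\varphi(x_*)=H$. For
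$0<v<1$,
\begin{equation}\label{eq:shrink}
    Z(\varphi)\ge v^n\int_Ke^{\varphi((1-v)x_*+vx)}\,\d x
    =v^ne^{(1-v)H}Z(v\varphi),
\end{equation}
where the first step keeps only the subset $(1-v)x_*+vK$ of $K$, and the second
holds because $\varphi$ is affine.

Taking $v=1/2$ and using $\varphi\ge0$ gives $Z(\varphi)\ge2^{-n}e^{H/2}\vol(K)$.
Also $|\det F|\vol(K)\le H^n\vol(L)$. Hence $\Phi$ is at most $H^ne^{-H/3}$ times a
constant depending only on $K$ and $L$. On the other hand, the pair
$(x\mapsto\varepsilon x,\,1)$ is admissible for small $\varepsilon>0$ and has
$\Phi>0$. We may therefore restrict to pairs with $H$ at most some fixed constant.
These form a closed set in a finite-dimensional space, and the set is bounded
because $F$ and $\varphi$ are uniformly bounded on $K$. The continuous function
$\Phi$ attains its maximum there.

Now let $(F,\varphi)$ be a maximizer. The pair $(vF,v\varphi)$ is admissible, and
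$\Phi(vF,v\varphi)\le\Phi(F,\varphi)$ means that
$Z(v\varphi)\ge v^{3n/2}Z(\varphi)$. Inserting this in Eq.~\eqref{eq:shrink} gives
$v^{5n/2}e^{(1-v)H}\le1$, that is,
\[
    H\le\frac{5n}{2}\cdot\frac{\log(1/v)}{1-v}.
\]
Let $v\to1$.
\end{proof}

The linear part $A$ of a maximizer is invertible. Applying $A^{-1}$ to $L$ and to
the values of all admissible maps multiplies $\Phi$ by a constant and does not
change $\dBM(K,L)$. So we may work in the following position.

\begin{definition}[Extremal position]\label{def:position}
From now on, $(F,\varphi)$ is a maximizer of $\Phi$ and the linear part of $F$ is
$I_n$. Set $K_0:=K-c(\varphi)$.
\end{definition}

In this position, maximality says that every admissible pair $(G,\psi)$ satisfies
\begin{equation}\label{eq:maximal}
    |\det G|\le\bigl(Z(\psi)/Z(\varphi)\bigr)^{2/3}.
\end{equation}

\subsection{One and two perturbations}

All the pairs that we insert in Eq.~\eqref{eq:maximal} come from one operation. It
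applies to any admissible pair, so it can be repeated.

\begin{lemma}[Rank-one step]\label{lem:step}
Let $(G,\psi)$ be admissible, and let $A$ be the linear part of $G$. Let
$b\in(K-c(\psi))^\circ$, $y\in L$ and $0<s<1$. There is an admissible pair
$(G',\psi')$ such that $G'$ has linear part $A-syb^\top$ and
$Z(\psi')\le Z(\psi)/(1-s)$. The function $\psi'$ does not depend on $y$.
\end{lemma}
\begin{proof}
The function $T(x):=1-b^\top(x-c(\psi))$ is nonnegative on $K$ and equals $1$ at
$c(\psi)$. Set $G'(x):=G(x)+sT(x)y$ and $\psi':=\psi+sT$. For $x\in K$ we have
$\psi'(x)\ge0$ and $G'(x)\in\psi(x)L+sT(x)L=\psi'(x)L$. The bound on $Z(\psi')$ is
Lemma~\ref{lem:moment}.
\end{proof}

A single small step controls $-L$. This is the analogue of the containment with
negative ratio that Gordon, Litvak, Meyer and Pajor~\cite{glmp04} obtained in the
position of maximal volume.

\begin{lemma}[Negative containment]\label{lem:negative}
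We have $-L\subseteq\frac23K_0$.
\end{lemma}
\begin{proof}
For $b\in K_0^\circ$, $y\in L$ and $0<s<1$,
\[
    1-sb^\top y=\det(I_n-syb^\top)\le(1-s)^{-2/3},
\]
where the first step is Sylvester's identity, and the second applies
Eq.~\eqref{eq:maximal} to the pair obtained from $(F,\varphi)$ by
Lemma~\ref{lem:step}. Comparing derivatives at $s=0$ gives $-b^\top y\le2/3$. Now
use Fact~\ref{fac:polar}.
\end{proof}

To control $L$ itself we take two large steps, and use the lower bound on the
determinant contained in Eq.~\eqref{eq:maximal}.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
For each $b_0\in K_0^\circ$ there is a translate $K_1$ of $K$, with
$0\in\operatorname{int}K_1$, that has the following property. For all $p,q\in L$,
the number $\beta:=b_0^\top p$ is less than $8$, and
\begin{equation}\label{eq:exchange}
    (b_0^\top q)\,p+(\tfrac32-\beta)\,q\in(12-\tfrac32\beta)K_1 .
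\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} to $(F,\varphi)$ with direction $b_0$, point $p$ and
$s=2/3$. This gives an admissible pair $(F_1,\varphi_1)$. Set
$K_1:=K-c(\varphi_1)$, and note that $K_1$ depends on neither $p$ nor $q$.

Let $b\in K_1^\circ$. Apply Lemma~\ref{lem:step} to $(F_1,\varphi_1)$ with direction
$b$, point $q$ and $s=2/3$. This gives an admissible pair $(F_2,\varphi_2)$ with
$Z(\varphi_2)\le9Z(\varphi)$, and the linear part of $F_2$ is
$I_n-\frac23pb_0^\top-\frac23qb^\top$. Therefore
\[
    (1-\tfrac23\beta)(1-\tfrac23b^\top q)-\tfrac49(b_0^\top q)(b^\top p)
    =\det F_2\ge-9^{2/3}>-\tfrac{13}{3},
\]
where the first step is Sylvester's identity with $U=\frac23(p,q)$ and
$V=(b_0,b)$, the second is Eq.~\eqref{eq:maximal}, and the third follows from
$3^7=2187<2197=13^3$. Multiplying by $9/4$ and rearranging, we get
\[
    b^\top\bigl((b_0^\top q)\,p+(\tfrac32-\beta)\,q\bigr)<12-\tfrac32\beta .
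\]
The choice $b=0$ shows that $\beta<8$. Since $b\in K_1^\circ$ is arbitrary,
Fact~\ref{fac:polar} gives Eq.~\eqref{eq:exchange}.
\end{proof}

\subsection{The reverse containment}

We use Lemma~\ref{lem:exchange} with the point $q$ and the direction $b_0$ in which
$L$ sticks out of $K_0$ the most. It remains to cancel the dependence on $\beta$.

\begin{lemma}[Reverse containment]\label{lem:reverse}
The body $L$ is contained in a translate of $3.84\,K$.
\end{lemma}
\begin{proof}
Choose $b_0\in K_0^\circ$ and $q\in L$ so that $\alpha:=b_0^\top q$ is as large as
possible. Then $\alpha>0$ and $L\subseteq\alpha K_0$ by Fact~\ref{fac:polar}, so we
may assume $\alpha>3.84$. Let $K_1$ be given by Lemma~\ref{lem:exchange}.

We record two properties of $q$. First, Eq.~\eqref{eq:exchange} with $p=q$ gives
\begin{equation}\label{eq:q1}
    q\in(8-\alpha)K_1\subseteq\tfrac92K_1 .
\end{equation}
Second, $q\in\alpha K_0$, while $-q\in\frac23K_0$ by Lemma~\ref{lem:negative}. So
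both $\frac23q$ and $-\alpha q$ lie in the convex set $\frac23\alpha K_0$, and hence
\begin{equation}\label{eq:q0}
    tq\in\tfrac23\alpha K_0\qquad\text{for }-\alpha\le t\le\tfrac23 .
\end{equation}

Let $p\in L$ and $\beta:=b_0^\top p$. By Lemma~\ref{lem:negative} and the choice of
$\alpha$, we have $-\frac23\le\beta\le\alpha$. Thus
\begin{align*}
    \alpha p+(\tfrac32-\beta)\,q&\in(12-\tfrac32\beta)K_1,\\
    \tfrac13(\beta+\tfrac23)\,q&\in(1+\tfrac32\beta)K_1,\\
    \tfrac23(\beta+\tfrac23-\alpha)\,q&\in\tfrac49\alpha K_0,
\end{align*}
where the first line is Eq.~\eqref{eq:exchange}, the second is Eq.~\eqref{eq:q1}
multiplied by $\frac13(\beta+\frac23)\ge0$, and the third follows from
Eq.~\eqref{eq:q0} with $t=\beta+\frac23-\alpha$. All three dilation factors are
nonnegative. When we add the three lines, $\beta$ cancels on both sides:
\[
    \alpha p+(\tfrac{13}{6}-\tfrac23\alpha)\,q\in13K_1+\tfrac49\alpha K_0 .
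\]
Here $\alpha$, $q$, $K_0$ and $K_1$ do not depend on $p$, and $K_0,K_1$ are
translates of $K$. Dividing by $\alpha$, we see that $L$ lies in a translate of
$(13/\alpha+4/9)K$. Finally, $13/\alpha+4/9<3.39+0.45=3.84$.
\end{proof}

\subsection{Completing the proof}

We combine the containment that comes from admissibility with the one just proved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the position of Definition~\ref{def:position}, the body $F(K)$ is a translate of
$K$. For a suitable vector $w$,
\[
    F(K)\subseteq\tfrac{5n}{2}L\subseteq\tfrac{5n}{2}\cdot3.84\,F(K)+w
    =\tfrac{48n}{5}F(K)+w,
\]
where the first step follows from $F(K)\subseteq HL$ and
Lemma~\ref{lem:maximizer}, the second from Lemma~\ref{lem:reverse}, and the third
from $2.5\cdot3.84=9.6$. Fact~\ref{fac:translate} gives
$\dBM(K,L)\le\frac{48}{5}n$. As $K$ and $L$ were arbitrary, $D_n\le9.6n$.
\end{proof}

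\section*{AI Disclosure}
This paper was written by an AI model. None of its arguments depends on machine
computation, and they have not been formalized in a proof assistant.

\end{document}
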